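# Minimax Bayes estimation under matrix quadratic loss: a square-root characterization and two exact dimension thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda and Strawderman proved that matrix superharmonic priors give minimax estimators of an $n\times p$ normal mean matrix under matrix quadratic loss. Such priors are never proper. We show that the *square* of any positive matrix superharmonic function, after an explicit smoothing, is also a minimax prior. Conversely, the marginal of every minimax prior is comparable to such a square. We then prove that a proper Bayes minimax estimator exists if and only if $n>p+1+\sqrt{2p(p+1)}$. A minimax estimator that is admissible under Frobenius loss exists if and only if $(n-p-1)^2\ge 2p(p-1)$. We also find the largest degrees of freedom for which a matrix $t$ prior can be minimax.

## 1. Setting and previous results

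Observe $X=M+Z\in\mathbb R^{n\times p}$, where $Z$ has independent $N(0,1)$ entries. Put $d=np$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. Throughout, **minimax** means minimax under matrix quadratic loss in the sense of [MS], that is,
$$E_M|(\delta(X)-M)c|^2\le n|c|^2\qquad\text{for all }M\text{ and all }c\in\mathbb R^p .$$
A *prior* is a nonzero measure $\pi$ whose marginal density $m$ is finite everywhere. Its generalized Bayes estimator is $\delta_\pi=X+\nabla\log m$. We call $\pi$ minimax if $\delta_\pi$ is.

A function $f:\mathbb R^{n\times p}\to\mathbb R\cup\{\infty\}$ is *matrix superharmonic* (MSH) if it is lower semicontinuous, is not identically $\infty$, and, for all $X$ and $c$, the mean of $f(X+hc^\top)$ over unit vectors $h\in\mathbb R^n$ is at most $f(X)$.

Let $\nabla_cg(X)\in\mathbb R^n$ and $\Delta_cg(X)$ be the gradient and Laplacian of $h\mapsto g(X+hc^\top)$ at $h=0$. A $C^2$ function $f$ is MSH exactly when $\Delta_cf\le0$ for all $c$ [MS]. We also put
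$$\Gamma_c(g)=\sum_{a,i}\Big|\frac{\partial}{\partial X_{ai}}\nabla_cg\Big|^2,\qquad P_tg(X)=E\,g(X+\sqrt t\,Z).$$

**Known results.**

* Extending Stein [S81], Matsuda and Strawderman [MS] proved that $\pi$ is minimax if $\sqrt m$ is MSH, and hence if $\pi$ is MSH. They deduced minimaxity of the improper matrix $t$ priors
$$\pi_{\alpha,\beta}(M)=\det(M^\top M+\beta I)^{-(\alpha+n+p-1)/2}$$
for $-n-p+1\le\alpha\le-2p$ and $\beta\ge0$. An MSH prior has a superharmonic marginal, so it cannot be proper [FSW98].
* The estimator $X$ can be dominated under matrix loss whenever $n\ge3$ [AKS]. Later work gives a risk formula for orthogonally invariant estimators [M], and generalized Bayes minimax estimators when the covariance is unknown [YK].
* For $p\ge2$, the estimator from the singular value shrinkage prior $\pi_{-2p,0}$ is inadmissible under Frobenius loss [MKS]. The improvements under matrix loss in [MKS] are asymptotic.
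* For $p=1$, the classical threshold for proper Bayes minimaxity is $n\ge5$ [St71, St72]. Further constructions use spherical priors [F, FSW98, FSW25] or finite mixtures of their translates [BSG]. Hierarchical matrix priors are studied under Frobenius and Kullback–Leibler loss in [T, TK].

To my knowledge, for $p\ge2$ no proper Bayes minimax estimator under matrix loss was known, nor was the range of dimensions in which one exists.

## 2. New results

**Theorem 1 (criterion on the prior).** Let $\pi=e^\ell$, where $\ell\in C^2$ has Hessian $\nabla^2\ell\preceq\kappa I_d$ for a constant $\kappa<1$. Suppose that for some $\theta\in(0,1]$ and all $c$,
$$2\Delta_c\ell+(2-\theta)|\nabla_c\ell|^2+\frac{\theta}{1-\kappa}\Gamma_c(\ell)\le0 .\tag{1}$$
Then $\pi$ is a minimax prior.

At $\theta=0$, inequality (1) says that $\pi$ is MSH, which is the hypothesis of [MS]. At $\theta=1$ it says that $\sqrt\pi$ is MSH with a margin. Smoothing always supplies this margin.

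**Theorem 2 (square-root characterization).**

(a) Let $f>0$ be any MSH function, and let $t\ge\sqrt{np}$. Then
$$\pi_f=\exp(2P_t\log f)$$
is a minimax prior, and $\pi_f\le P_t(f^2)$.

(b) Conversely, let $\pi$ be any minimax prior. Then $\nabla\log m$ is bounded, $f=\exp(\frac12P_1\log m)$ is smooth and MSH, and $C^{-1}\le m/f^2\le C$ with $C=C(n,p)$.

If $\log f$ is Lipschitz, then $\pi_f$ and its marginal are both within constant factors of $f^2$. So, up to factors bounded above and below, **the marginals of minimax priors are exactly the squares of the positive MSH functions with Lipschitz logarithm.**

Define
$$\Lambda(s)=(p+1+s)^2+p^2-1 .$$
Thus $\Lambda(0)=2p(p+1)$ and $\Lambda(-2)=2p(p-1)$.

**Theorem 3 (proper Bayes minimaxity).** Let $n,p\ge1$. A proper Bayes minimax estimator exists if and only if
$$n>p+1+\sqrt{2p(p+1)} .$$
More generally, for $s\ge0$, a minimax probability prior with $\int\|M\|^s\,d\pi<\infty$ exists if and only if $n>p+1+\sqrt{\Lambda(s)}$.

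In that case, choose $\gamma>s$ with $\Lambda(\gamma)\le(n-p-1)^2$, and choose $t\ge\sqrt{np}$. One such prior is
$$\pi(M)\propto\exp\Big\{-\sum_{i=1}^pa_i\,E\log\big(1+\sigma_i(M+\sqrt tZ)^2\big)\Big\}.\tag{2}$$
Here $\sigma_1\ge\dots\ge\sigma_p$ are the singular values, $a_1=\frac{n+p-1+\gamma}2$, and $a_i=\frac{n+p+1}2-i$ for $i\ge2$.

These estimators are unique Bayes rules with finite Bayes risk. They are therefore admissible under both matrix and Frobenius loss. Frobenius admissibility alone has a lower threshold.

**Theorem 4 (admissible minimaxity).** Let $n,p\ge1$. An estimator that is minimax under matrix loss and admissible under Frobenius loss exists if and only if
$$(n-p-1)^2\ge2p(p-1).$$
Equivalently, either $np\le2$ or $n\ge p+1+\sqrt{2p(p-1)}$.

| $p$ | 1 | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|---|
| least $n$ in Theorem 3 ($s=0$) | 5 | 7 | 9 | 12 | 14 | 26 |
| least $n\ge3$ in Theorem 4 | 3 | 5 | 8 | 10 | 13 | 25 |

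**Theorem 5 (matrix $t$ priors).** Let $n\ge p+2$. If $-n-p+1\le\alpha\le n-3p-1$ and $\beta\ge3n/2$, then $\pi_{\alpha,\beta}$ is minimax. If $\alpha>n-3p-1$, it is not minimax for any $\beta>0$.

For $\beta\ge 3n/2$, this doubles the length of the range of $\alpha$ in [MS]. The prior is proper exactly when $\alpha>0$, so proper minimax matrix $t$ priors exist exactly when $n\ge3p+2$. For $p\ge2$ they do not reach the threshold of Theorem 3.

The scale constants $\sqrt{np}$ and $3n/2$ are not claimed to be optimal. Below, $C$ and $c_0$ denote positive constants that may change from line to line.

## 3. Proofs of Theorems 1 and 2

For smooth $f=e^{v/2}$,
$$4\Delta_cf/f=2\Delta_cv+|\nabla_cv|^2.\tag{3}$$
As $c$ runs through the standard basis of $\mathbb R^p$, the quantities $\Delta_cv$, $|\nabla_cv|^2$ and $\Gamma_c(v)$ sum to $\Delta v$, $\|\nabla v\|^2$ and $\|\nabla^2v\|^2$.

**Lemma 6.** Let $f>0$ be MSH and put $v=2\log f$. Then $v\in W^{1,2}_{\rm loc}$. On unit balls,
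$$\int_{B(X,1)}\|\nabla v\|^2\le C,\qquad\int_{B(X,1)}|v|\le C(1+\|X\|).$$
For all $t>0$ and all $c$,
$$2\Delta_cP_tv+P_t|\nabla_cv|^2\le0.\tag{4}$$

*Proof.* Take $X_0$ with $f(X_0)<\infty$. Apply the mean value inequality in each column in turn, and integrate over the radii. This shows that the mean of $f$ over any product of $p$ balls centred at the columns of $X_0$ is at most $f(X_0)$. Hence $f$ is locally integrable.

The mollifications $f_\epsilon$ are smooth, positive and MSH. By (3), $v_\epsilon=2\log f_\epsilon$ satisfies $2\Delta_cv_\epsilon+|\nabla_cv_\epsilon|^2\le0$. Sum over the standard basis, multiply by $\zeta^2$ with $\zeta\in C_c^\infty$, and integrate by parts. Cauchy–Schwarz gives
$$\int\zeta^2\|\nabla v_\epsilon\|^2\le16\int\|\nabla\zeta\|^2 .$$

Being positive and lower semicontinuous, $f$ is locally bounded away from zero. So $v_\epsilon\to v$ in $L^1_{\rm loc}$, and hence $\nabla v_\epsilon\to\nabla v$ weakly in $L^2_{\rm loc}$. This proves the first bound. The second follows from Poincaré's inequality along a chain of overlapping unit balls.

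Weak lower semicontinuity gives
$$2\int v\,\Delta_c\zeta+\int\zeta|\nabla_cv|^2\le0\qquad(0\le\zeta\in C_c^\infty).$$
The two bounds allow us to let $\zeta$ tend to a Gaussian density through smooth cutoffs. This gives (4). ∎

Suppose $v=\log m$ satisfies the two bounds of Lemma 6. Expanding the square and integrating by parts gives
$$E_M|(\delta_\pi-M)c|^2-n|c|^2=\big(2\Delta_cP_1v+P_1|\nabla_cv|^2\big)(M).\tag{5}$$
In particular, (4) recovers the fact that $\pi$ is minimax when $\sqrt m$ is MSH.

**Proof of Theorem 1.** Let $H=\nabla^2\ell$. Summing (1) over the standard basis gives $2\operatorname{tr}H+\frac\theta{1-\kappa}\|H\|^2\le0$, so $H$ is bounded. Also $\ell(M)\le C+C\|M\|+\kappa\|M\|^2/2$. Hence $m=P_1e^\ell$ is finite and may be differentiated twice under the expectation.

Write $\langle\cdot\rangle$ for posterior expectation given $X$, and put
$$V_c=\langle|\nabla_c\ell|^2\rangle-|\langle\nabla_c\ell\rangle|^2 .$$
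Then $\nabla_c\log m=\langle\nabla_c\ell\rangle$ and $\Delta_c\log m=\langle\Delta_c\ell\rangle+V_c$. By (3),
$$4\Delta_c\sqrt m/\sqrt m=\big\langle2\Delta_c\ell+|\nabla_c\ell|^2\big\rangle+V_c .\tag{6}$$

The Brascamp–Lieb inequality [BL] says that $\operatorname{Var}g\le\lambda^{-1}E\|\nabla g\|^2$ under a probability density $e^{-U}$ with $\nabla^2U\succeq\lambda I$, $\lambda>0$. The posterior satisfies this with $\lambda=1-\kappa$. Applying it to each coordinate of $\nabla_c\ell$ gives $V_c\le\langle\Gamma_c(\ell)\rangle/(1-\kappa)$. Trivially, $V_c\le\langle|\nabla_c\ell|^2\rangle$ as well.

Combine these two bounds with weights $\theta$ and $1-\theta$. Then (6) is at most the posterior mean of the left side of (1). So $\sqrt m$ is MSH. ∎

**Proof of Theorem 2(a).** Put $v=2\log f$ and $\ell=P_tv$, which is smooth by Lemma 6. For $g=\nabla_cv$ we have
$$E[Z_{ai}\,g(X+\sqrt tZ)]=\sqrt t\,\partial_{ai}P_tg(X).$$
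Bessel's inequality for the orthonormal family $\{1,Z_{ai}\}$ therefore gives $P_t|\nabla_cv|^2\ge|\nabla_c\ell|^2+t\,\Gamma_c(\ell)$. By (4),
$$2\Delta_c\ell+|\nabla_c\ell|^2+t\,\Gamma_c(\ell)\le0.\tag{7}$$

Summing over the standard basis shows that $H=\nabla^2\ell$ satisfies $2\operatorname{tr}H+t\|H\|^2\le0$. This is the same as $\|I_d+tH\|^2\le d$. Hence $H\preceq\kappa I_d$ with $\kappa=(\sqrt d-1)/t$.

Since $t\ge\sqrt d$, we have $\kappa<1$ and $(1-\kappa)^{-1}\le\sqrt d\le t$. So (7) implies (1) with $\theta=1$. Finally, $\pi_f\le P_t(f^2)$ is Jensen's inequality. ∎

**Proof of Theorem 2(b).** Fix $M$ and put $v=\log m$. The function $v(X)+\|X-M\|^2/2$ is a log-Laplace transform plus an affine function, so it is convex. Its gradient is $\delta_\pi(X)-M$. Monotonicity of the gradient gives
$$\big(\operatorname{tr}Z^\top\nabla v(M)\big)_+\le\|Z\|\,\|\delta_\pi(M+Z)-M\| .$$
The left side has expectation equal to a positive absolute constant times $\|\nabla v(M)\|$. The right side has expectation at most $d$, by Cauchy–Schwarz and minimaxity.

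Thus $v$ is Lipschitz with a constant depending only on $d$, and $|P_1v-v|\le C$. By (5) and Jensen's inequality, $2\Delta_cP_1v+|\nabla_cP_1v|^2\le0$. By (3), $f$ is MSH. ∎

The last step is in the spirit of the information-inequality arguments of [S56, St72].

## 4. Constructing rapidly decreasing MSH functions

In this section $n>p$. For a positive definite $p\times p$ matrix $S$, let $z_k(S)$ be half the logarithm of its $k$th leading principal minor, with $z_0=0$. Put $x_k=z_k-z_{k-1}$. These are the logarithms of the Cholesky diagonal entries, and they are nonnegative when $S\succeq I$.

Along a line $S+\tau E$ of symmetric matrices, $z_k'=\frac12\operatorname{tr}(S_k^{-1}E_k)$ and $z_k''=-\frac12\operatorname{tr}\big((S_k^{-1}E_k)^2\big)$, where subscripts denote leading blocks. Hence
$$-z_k''\ge\tfrac2k(z_k')^2.\tag{8}$$
On functions of $x\in\mathbb R^p$, define
$$A_i=\partial_i^2+(n-i-1)\partial_i-\sum_{j>i}\partial_j .$$

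**Lemma 7.** Let $\Psi>0$ be smooth near $[0,\infty)^p$, with $A_i\Psi\le0$ on $[0,\infty)^p$ for all $i$. Suppose that $F(S)=\Psi(x(S))$ has positive semidefinite Hessian at every $S\succeq I$. Then
$$f(X)=\min_{O\in O(p)}F(I+O^\top X^\top XO)$$
is positive, continuous and MSH. Moreover $f(X)\le\Psi(\bar x)$, where $\bar x_i=\frac12\log(1+\sigma_i(X)^2)$.

*Proof.* First consider $g(Y)=F(Y^\top Y)$ at $Q=\binom{I_p}{0}$. Add $h\in\mathbb R^n$ to column $i$. The leading minors of order $j<i$ do not change. Those of order $j\ge i$ become $(1+h_i)^2+\sum_{a>j}h_a^2$. So at $h=0$:

* $x_i$ has a unit gradient and Laplacian $n-i-1$;
* each $x_j$ with $j>i$ has gradient $0$ and Laplacian $-1$.

Thus $\Delta_{e_i}g(Q)=A_i\Psi(0)$. Changing the sign of row $i$ and column $i$ together preserves both $g$ and $Q$. So the quadratic form $c\mapsto\Delta_cg(Q)$ is diagonal.

Now write $S=T^\top T\succeq I$, with $T$ upper triangular. Since $x(T^\top S'T)=x(S)+x(S')$, the same calculation gives
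$$\Delta_cg(QT)=\sum_i(T^{-\top}c)_i^2\,A_i\Psi(x(S))\le0 .$$

Take $S=I+X^\top X$. Define $K\succeq0$ by letting $u^\top Ku$ be the second derivative of $F$ at $S$ in the direction $uc^\top+cu^\top$. By the chain rule,
$$\begin{aligned}\Delta_c\big[F(I+X^\top X)\big]&=2n\,DF(S)[cc^\top]+\operatorname{tr}(KX^\top X)\\&\le2n\,DF(S)[cc^\top]+\operatorname{tr}(KS)=\Delta_cg(QT)\le0 .\end{aligned}$$

The substitution $X\mapsto XO$ preserves the MSH property. The minimum over the compact group is positive and continuous, and it inherits the mean value inequality. Choosing $O$ to diagonalize $X^\top X$ gives the last assertion. ∎

We apply the lemma to the classical generalized power functions $e^{-a\cdot x}$. They satisfy $A_ie^{-a\cdot x}=-\lambda_ie^{-a\cdot x}$, where
$$\lambda_i=a_i(n-i-1-a_i)-\sum_{j>i}a_j .$$
Subtraction gives
$$\lambda_{i+1}-\lambda_i=(a_i-a_{i+1})(a_i+a_{i+1}-n+i+1).\tag{9}$$

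Put $a_i^*=\frac{n+p+1}2-i$. For $a=a^*$, the last factor in (9) equals $p+1-i\ge2$. Also $\sum_{j>1}a_j^*=(n-1)(p-1)/2$. Consequently,
$$a_1=a_1^*+\frac\gamma2\ \text{ and }\ \sum_{j>1}a_j=\sum_{j>1}a_j^*\quad\Longrightarrow\quad4\lambda_1=(n-p-1)^2-\Lambda(\gamma).\tag{10}$$

The Jacobian of the singular value decomposition is a constant times
$$\prod_i\sigma_i^{n-p}\prod_{i<j}(\sigma_i^2-\sigma_j^2)\le\prod_i\sigma_i^{n+p-2i}.$$
Since $\sigma_i\,d\sigma_i=e^{2\bar x_i}d\bar x_i$ and $\sigma_i\le e^{\bar x_i}$, every $\phi\ge0$ satisfies
$$\int\phi(\bar x)\,dX\le C\int_{x_1\ge\dots\ge x_p\ge0}\phi(x)\,e^{2a^*\cdot x}\,dx.\tag{11}$$

**Proposition 8.** Let $n>p+1$, $\gamma>s\ge0$ and $\Lambda(\gamma)\le(n-p-1)^2$. Put $a=a^*+\frac\gamma2e_1$. Then $f=\prod_i(1+\sigma_i^2)^{-a_i/2}$ is MSH, and $\int(1+\|X\|)^sf^2\,dX<\infty$.

*Proof.* Take $\Psi=e^{-a\cdot x}$. By (9) and (10), all $\lambda_i\ge0$. With $a_{p+1}=0$,
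$$\log F=-\sum_k(a_k-a_{k+1})z_k .$$
The coefficients $a_k-a_{k+1}$ are nonnegative. By (8), $\log F$ is convex, and hence so is $F$. Thus Lemma 7 applies.

By Cauchy interlacing, a principal minor of order $k$ is at most the product of the $k$ largest eigenvalues. So the minimum in Lemma 7 is the stated $f$. By (11), the integral is at most $C\int_0^\infty x_1^{p-1}e^{(s-\gamma)x_1}dx_1<\infty$. ∎

**Proposition 9.** Let $n>p+1$ and $(n-p-1)^2\ge2p(p-1)$. There is a positive MSH function $f$ with
$$\int_{\|X\|\le R}f^2\,dX\le CR^2\log R\qquad(R\ge2).$$

*Proof.* Put $L=\frac12\log(1+R^2)$.

For $p\le2$, take $a=a^*-e_1$ and $\Psi=e^{-a\cdot x}$. Equations (9) and (10), with $\gamma=-2$, give $\lambda_i\ge0$. Convexity holds as before. Lemma 7 and (11) bound the integral by $CLe^{2L}$.

For $p\ge3$, take $a=a^*-e_1+\frac12(e_3-e_p)$. Then $a_1=a_2=(n+p-3)/2$, and $a_k-a_{k+1}\ge\frac12$ for $2\le k\le p$. By (9) and (10), $\lambda_1=\lambda_2\ge0$ and $\lambda_i\ge\frac34$ for $i\ge3$.

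For small $\epsilon>0$, $y>-1$ and $\zeta\sim N(0,1)$, define
$$G(u,y)=E\operatorname{sech}\big(\epsilon(u+\sqrt{2(y+1)}\,\zeta)\big).$$
Then $G_y=G_{uu}$ and $\int G^2du\le2/\epsilon$. Each derivative of $\operatorname{sech}$ is bounded by a multiple of $\operatorname{sech}$. So the first and second partial derivatives of $\log G$ are uniformly $O(\epsilon)$. Set
$$\Psi(x)=e^{-a\cdot x}\,G(x_1+x_2-px_p,\;x_p).$$

We check the hypotheses of Lemma 7. For $i=1,2$, the coefficient of $G_u$ in $e^{a\cdot x}A_i\Psi$ is $(n-i-1-2a_i)+(p+i-2)=0$. Hence
$$e^{a\cdot x}A_i\Psi=G_{uu}-G_y-\lambda_iG\le0 .$$
For $i\ge3$, we have $A_i\Psi=(-\lambda_i+O(\epsilon))\Psi\le0$ when $\epsilon$ is small.

The arguments of $G$ are linear in $z_2,z_{p-1},z_p$. So along any line of symmetric matrices,
$$(\log F)''\ge\frac12\sum_{k\ge2}|z_k''|-C\epsilon\sum_{k\ge2}\big(|z_k''|+(z_k')^2\big).$$
By (8), this is nonnegative for small $\epsilon$. Thus Lemma 7 applies.

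In (11), the integrand is $e^{2x_1}e^{-(x_3-x_p)}G^2$, restricted to $x_1\le L$. Integration in $x_2$ contributes at most $2/\epsilon$. Integration in the ordered variables $x_3,\dots,x_{p-1}$, if there are any, contributes a constant. Integration in $x_p$ and $x_1$ over $[0,L]$ then gives $CLe^{2L}$. ∎

## 5. A lower bound for every positive MSH function

In this section $n,p\ge2$. Write $X=(\xi,W)$, where $\xi\ne0$ is the first column. Regress the other columns on $\xi$:
$$b=W^\top\xi/|\xi|^2,\qquad Y=W-\xi b^\top .$$
Where $Y\ne0$, define the scalars $x=\log|\xi|$ and $y=\log\|Y\|$. Then
$$X=e^x\omega\,(1,b^\top)+e^y(0,\Theta),\qquad|\omega|=\|\Theta\|=1,\quad\Theta^\top\omega=0.\tag{12}$$
Given $\xi$, we have $dW=|\xi|^{p-1}db\,dY$, and $Y$ ranges over a space of dimension $(n-1)(p-1)$. Polar coordinates in $\xi$ and $Y$ give
$$dX=J\,dx\,dy\,db\,d\Theta\,d\omega,\qquad J=e^{(n+p-1)x+(n-1)(p-1)y}.\tag{13}$$

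**Proposition 10.** Let $f>0$ be $C^2$ and MSH. Let $q>1$ and $\eta=(q-1)/4$. There are $c_0,y_0>0$ such that
$$f(X)\ge c_0\,y^{-1/2}\exp\Big(-\frac{(x+(n-2)y)^2}{4y}\Big)$$
whenever $y\ge y_0$, $|x/y-q|\le\eta$ and $|b|\le\frac12$.

*Proof.* **Step 1: an operator of heat type.** Let $\mathcal Lg(X)$ be $\Delta_cg(X)$ evaluated at $c=e^x(1,b^\top)^\top$. Then $\mathcal Lf\le0$.

Under $X\mapsto X+hc^\top$, the first column becomes $\xi'=e^x(\omega+h)$, and the others become $\xi'b^\top+Y$. The new coordinates therefore satisfy
$$x'=x+\log|\omega+h|,\qquad b'=b+\frac{e^{-x}Y^\top h}{|\omega+h|^2},\qquad\|Y'\|^2=\|Y\|^2-\frac{|Y^\top h|^2}{|\omega+h|^2}.$$
At $h=0$:

* $x'$ has gradient $\omega$ and Laplacian $n-2$;
* $y'$ has gradient $0$ and Laplacian $-1$;
* $b_j'$ has gradient $e^{-x}Ye_j$, which is orthogonal to $\omega$, and Laplacian $0$.

So on functions of $(x,y,b)$,
$$\mathcal L=\partial_x^2+(n-2)\partial_x-\partial_y+e^{-2x}\sum_{j,k}(Y^\top Y)_{jk}\,\partial_{b_j}\partial_{b_k}.$$

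**Step 2: a subsolution.** Choose $\nu$ so that $2\eta\nu$ is the first positive zero of the cosine. Put $r=x+(n-2)y$ and
$$K=y^{-1/2}\exp\Big(-\frac{r^2}{4y}+\frac{\nu^2}y\Big)\cos\big(\nu(x/y-q)\big),\qquad B=1+\frac1y-|b|^2 .$$
The function $K$ is the real part of
$$e^{-\mathrm i\nu(q+n-2)}\,y^{-1/2}\exp\big(-(r-2\mathrm i\nu)^2/(4y)\big).$$
It therefore solves the heat equation in the variables $(r,y)$, which says that $\mathcal LK=0$.

Consider the region
$$\Omega=\{X:\ y\ge y_0,\ |x/y-q|\le2\eta,\ B\ge0\}.$$
On $\Omega$ we have $K\ge0$ and $x-y\ge2\eta y$. For $y_0$ large, it follows that
$$\mathcal L(KB)=K\big(y^{-2}-2e^{2y-2x}\big)\ge0\quad\text{on }\Omega .$$
Also $KB$ is bounded on $\Omega$, and it vanishes on the part of $\partial\Omega$ where $y>y_0$.

**Step 3: comparison.** Each set $\Omega\cap\{y\le y_1\}$ is compact. Choose $c_0>0$ with $c_0KB\le f$ on $\Omega\cap\{y=y_0\}$. For $\epsilon>0$, let
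$$w=c_0KB-f-\epsilon y .$$
Then $w<0$ on $\partial\Omega$ and for large $y$. If $w$ were positive somewhere, it would have an interior maximum, at which $\mathcal Lw\le0$. But $\mathcal Lw\ge\epsilon$.

So $w\le0$. Letting $\epsilon\to0$ gives $f\ge c_0KB$ on $\Omega$. On the region in the statement, the cosine is at least $2^{-1/2}$ and $B\ge\frac34$. ∎

Combine Proposition 10 with (13) and complete the square. On the same region, for any real $s$,
$$f^2Je^{sx}\ge\frac{c_0}y\exp\Big\{\frac y2\Big[\Lambda(s)-(n-p-1)^2-\Big(\frac xy-p-1-s\Big)^2\Big]\Big\}.\tag{14}$$

## 6. Proofs of the two thresholds

### Proof of Theorem 3

*Sufficiency.* Take $f$ from Proposition 8. Then $\pi_f$ is the prior (2), and it is minimax by Theorem 2(a). Since $\pi_f\le P_t(f^2)$, it has finite mass and a finite moment of order $s$.

*Necessity.* Suppose that such a prior exists and that $n\le p+1+\sqrt{\Lambda(s)}$. The marginal of the prior also has a finite moment of order $s$. Theorem 2(b) therefore gives a smooth positive MSH function $f$ with
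$$\int(1+\|X\|)^sf^2\,dX<\infty.\tag{15}$$

If $n\le2$, positive superharmonic functions on $\mathbb R^n$ are constant. Varying one column at a time shows that $f$ is constant, which contradicts (15).

If $p=1$ and $n\ge3$, the maximum principle gives $f\ge c_0|X|^{2-n}$ for $|X|\ge1$. Here $n\le4+s$, so (15) again fails.

In the remaining case $n,p\ge2$. Since $n-p-1\ge-p>-\sqrt{\Lambda(s)}$, we have $(n-p-1)^2\le\Lambda(s)$. Apply (14) with $q=p+1+s$, and use $\|X\|\ge e^x$. This gives
$$\int\|X\|^sf^2\,dX\ge c_0\int_{y_0}^\infty\frac1y\int_{|x-qy|\le\eta y}e^{-(x-qy)^2/(2y)}\,dx\,dy=\infty,$$
because the inner integral is of order $\sqrt y$. This contradicts (15). ∎

### Proof of Theorem 4

We use two results of Brown [B] for Frobenius loss, which is ordinary quadratic loss on $\mathbb R^d$.

**(B1)** An admissible estimator equals some $\delta_\pi$ almost everywhere, and the diffusion with generator $\Delta+\nabla\log m\cdot\nabla$ is recurrent. In its standard variational form, recurrence means that for every compact set $\mathcal K$,
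$$\inf\Big\{\int\|\nabla j\|^2m\,dX:\ j\in C_c^\infty,\ j=1\text{ on }\mathcal K\Big\}=0 .$$

**(B2)** Put $V(r)=\int_{\|X\|\le r}m$. If $\nabla\log m$ is bounded and $\int_1^\infty dr/V'(r)=\infty$, then $\delta_\pi$ is admissible. This form is also quoted in [MKS, §3].

*Sufficiency.* If $np\le2$, then $X$ is minimax, and it is admissible by (B2). Otherwise the hypothesis forces $n>p+1$.

Take $f$ from Proposition 9, and let $\pi=\pi_f$. By Theorem 2, $\pi$ is minimax, $\nabla\log m$ is bounded, and $m\le P_{t+1}(f^2)$. Hence, for $R\ge2$,
$$V(R)\le E\int_{\|X\|\le R+\sqrt{t+1}\|Z\|}f^2\,dX\le CR^2\log R .$$
By Cauchy–Schwarz,
$$\int_R^{2R}\frac{dr}{V'(r)}\ge\frac{R^2}{V(2R)}\ge\frac{c_0}{\log R}.$$
Summing over $R=2^k$ verifies (B2).

*Necessity.* Suppose that $(n-p-1)^2<\Lambda(-2)$, so that $p\ge2$. Suppose also that some minimax estimator is admissible. By (B1) and Theorem 2(b), there is a smooth positive MSH function $f$ for which the infimum in (B1), with $f^2$ in place of $m$, is zero.

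If $n=1$, then $p\ge3$ and $f$ is constant. This contradicts the transience of Brownian motion in dimension at least three.

Now let $n\ge2$. Since $p-1\ge1$, we can choose $q>1$ so close to $p-1$ that
$$\Lambda(-2)-(n-p-1)^2-(q-p+1)^2>0 .$$
In (12), put $x=qy+z$ with $z\in[0,1]$ and $|b|\le\frac12$. By (14) with $s=-2$, there are $\epsilon,y_1>0$ such that
$$f^2Je^{-2x}\ge c_0e^{\epsilon y}\qquad(y\ge y_1).$$

For fixed $(z,b,\omega,\Theta)$, the curve $y\mapsto X$, $y\ge y_1$, runs to infinity with speed at most $Ce^x$. The starting points of these curves form a compact set $\mathcal K$. If $j\in C_c^\infty$ equals $1$ on $\mathcal K$, then along each curve
$$1\le\Big(C\int_{y_1}^\infty\|\nabla j\|e^x\,dy\Big)^2\le C\int_{y_1}^\infty\|\nabla j\|^2f^2J\,dy\int_{y_1}^\infty e^{-\epsilon y}\,dy .$$
Integrate over $(z,b,\omega,\Theta)$ and use (13). We obtain $\int\|\nabla j\|^2f^2\,dX\ge c_0>0$, uniformly in $j$. This is a contradiction. ∎

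## 7. Proof of Theorem 5

Put $k=\alpha+n+p-1$, $S=\beta I+M^\top M$ and $\ell=-\frac k2\log\det S$. The claimed range is $0\le k\le2(n-p-1)$.

Let $N=MS^{-1}$ and $\Pi=MS^{-1}M^\top$. Then $\nabla\ell=-kN$, and the derivative of $N$ in a direction $E$ is
$$DN[E]=(I-\Pi)ES^{-1}-NE^\top N.\tag{16}$$
We also have
$$N^\top N=S^{-1}-\beta S^{-2},\qquad(I-\Pi)N=\beta MS^{-2},\qquad0\preceq\Pi\preceq I .$$

Write $A=c^\top S^{-1}c$, $B=c^\top S^{-2}c$ and $\tau=\operatorname{tr}S^{-1}$. From (16),
$$|\nabla_c\ell|^2=k^2(A-\beta B),\qquad\Delta_c\ell=-k\big[(n-p-1+\beta\tau)A+\beta B\big].\tag{17}$$
Summing $|DN[E]c|^2$ over the matrix units $E$ gives
$$\Gamma_c(\ell)=k^2\big[\|I-\Pi\|^2B+\|N\|^2|Nc|^2-2\beta\,c^\top M^\top MS^{-4}c\big]\le k^2(nB+\tau A).$$
The singular values of $N$ are at most $1/(2\sqrt\beta)$. So (16) also gives $\nabla^2\ell\preceq\kappa I_d$ with $\kappa=k/(4\beta)$.

*Sufficiency.* Let $0\le k\le2(n-p-1)$ and $\beta\ge3n/2$. Then $\beta(1-\kappa)=\beta-k/4\ge n\ge k/2$. With $\theta=1$, the left side of (1) is at most
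$$-k\Big[\big(2(n-p-1)-k\big)A+\Big(2\beta-\frac k{1-\kappa}\Big)\tau A+\Big((k+2)\beta-\frac{kn}{1-\kappa}\Big)B\Big].$$
All three coefficients inside the bracket are nonnegative, so Theorem 1 applies.

*Necessity.* Let $k>2(n-p-1)$ and $\beta>0$, and suppose that the prior is minimax. By Theorem 2(b), $f=\exp(\frac12P_1\log P_1e^\ell)$ is MSH.

The function $\ell$ is Lipschitz. If $X$ has full rank, then $\ell(RX+E)-\ell(RX)\to0$ as $R\to\infty$, for each fixed $E$. Two applications of dominated convergence give $2\log f(RX)-\ell(RX)\to0$. Hence
$$R^{kp/2}f(RX)\to f_\infty(X)=\det(X^\top X)^{-k/4}.$$
By Fatou's lemma, $f_\infty$ satisfies the mean value inequality at each full-rank $X$ for all small $c$. So $\Delta_cf_\infty\le0$ there. But (3) and (17), with $\beta=0$, give
$$4\Delta_cf_\infty/f_\infty=k\big(k-2(n-p-1)\big)\,c^\top(X^\top X)^{-1}c>0\qquad(c\ne0).$$
This is a contradiction. ∎
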